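# The Ward identities for the tau-function of a Jordan curve, from one single-layer potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takhtajan proved Ward identities for the τ-function of a smooth Jordan curve and deduced that log τ is a Kähler potential on the space of curves of fixed area. We give a simpler proof. Regard a deformation of the curve as a charge on the curve. Then $\partial/\partial t_n$ is the charge whose potential equals $z^n$ inside. The integral of this potential over the interior is the first derivative of log τ, and its coefficients at infinity are the second derivatives.

## 1. The theorem

Let $C$ be a $C^\infty$ Jordan curve with interior $\Omega\ni0$ and exterior $E\ni\infty$, and put $R=\max_C|z|$. Let $G$ map $E$ conformally onto the exterior of the unit disk, with $G(z)=bz+O(1)$ at infinity and $b>0$. Put

$$
\ell(z,w)=-\log\Big|\frac1z-\frac1w\Big|^2,\qquad
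g(z,w)=\log\bigg|\frac{1-G(z)\overline{G(w)}}{G(z)-G(w)}\bigg|^2 .
$$

Thus $g$ is the Green function of $E$: the function $g(\cdot,w)$ vanishes on $C$, and $\ell(\cdot,w)-g(\cdot,w)$ is harmonic in $E$. The τ-function is given by

$$
F=\log\tau=\frac1{2\pi^2}\int_\Omega\int_\Omega\ell(z,w)\,d^2z\,d^2w .
$$

In §4.2 we check that this is the normalized partition function of [T].

**Moments.** The indices $\alpha,\beta,\gamma$ run over $\mathbb Z$, and $k,m,n$ over the positive integers. Put

$$
p_0=\log|z|^2,\quad p_n=z^n,\quad p_{-n}=\bar z^{\,n};\qquad
q_0=1,\quad q_n=\frac{z^{-n}}n,\quad q_{-n}=\frac{\bar z^{-n}}n .
$$

The exterior and interior harmonic moments are

$$
t_0=\frac{\operatorname{Area}\Omega}{\pi},\quad
t_n=\frac1{2\pi i n}\oint_C z^{-n}\bar z\,dz,\quad t_{-n}=\bar t_n;\qquad
v_\alpha=\frac1\pi\int_\Omega p_\alpha\,d^2z .
$$

**Tangent vectors.** A tangent vector at $C$ is a smooth outward normal velocity $V$. We record it as the measure $\nu=V\,ds/\pi$ on $C$. We write $D_\nu$ for the derivative along a smooth family of curves with this velocity, and extend to complex $\nu$ by linearity.

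**Correlation functions.** The symbol $\langle\langle\cdots\rangle\rangle$ denotes the reduced normalized correlation functions of the currents $\jmath=\partial\varphi$ and $\bar\jmath=\bar\partial\varphi$ of the free boson attached to $C$. The subscript DBC refers to the free boson in $E$ with the Dirichlet boundary condition. The definitions are recalled in §4.2. We omit the factors $dz$, $dw$, $d\bar w$.

**Theorem.** *The following statements hold at every smooth curve $C$.*

**(a)** *For each $\beta$ there is exactly one tangent vector $\nu_\beta$ such that $D_\beta:=D_{\nu_\beta}$ satisfies $D_\beta t_\alpha=\delta_{\alpha\beta}$ for all $\alpha$. The vector fields $D_\beta=\partial/\partial t_\beta$ commute.*

**(b)** *$D_\beta F=v_\beta$.*

**(c)** *Put $F_{\alpha\beta}=D_\beta D_\alpha F$. For $|z|,|w|>R$,*

$$
\ell(z,w)-g(z,w)=\sum_{\alpha,\beta}F_{\alpha\beta}\,q_\alpha(z)\,q_\beta(w),\tag{1}
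$$

*with absolute and locally uniform convergence.*

**(d) (Ward identities.)** *In the same region, the following identities and their complex conjugates hold:*

$$
\langle\langle\jmath(z)\rangle\rangle=-\sum_n z^{-n-1}\frac{\partial\log\tau}{\partial t_n},\tag{2}
$$

$$
\begin{aligned}
\langle\langle\jmath(z)\jmath(w)\rangle\rangle-\langle\langle\jmath(z)\jmath(w)\rangle\rangle_{DBC}
&=\frac{G'(z)G'(w)}{(G(z)-G(w))^2}-\frac1{(z-w)^2}\\
&=\sum_{m,n}z^{-m-1}w^{-n-1}\frac{\partial^2\log\tau}{\partial t_m\partial t_n},
\end{aligned}\tag{3}
$$

$$
\begin{aligned}
\langle\langle\jmath(z)\bar\jmath(w)\rangle\rangle-\langle\langle\jmath(z)\bar\jmath(w)\rangle\rangle_{DBC}
&=\frac{G'(z)\overline{G'(w)}}{(1-G(z)\overline{G(w)})^2}\\
&=\sum_{m,n}z^{-m-1}\bar w^{-n-1}\frac{\partial^2\log\tau}{\partial t_m\partial\bar t_n}.
\end{aligned}\tag{4}
$$

*All reduced correlation functions of three or more currents vanish.*

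**(e) (Kähler potential.)** *Expand the Bergman kernel of $E$ as*

$$
\frac{G'(z)\overline{G'(w)}}{\pi(1-G(z)\overline{G(w)})^2}=\sum_{m,n}h^{m\bar n}z^{-m-1}\bar w^{-n-1}.
$$

*On the space of curves of any fixed area, $H(D_m,D_n)=h^{m\bar n}$ is a Kähler metric, and $\pi h^{m\bar n}=\partial^2\log\tau/\partial t_m\partial\bar t_n$.*

Parts (d) and (e) are the main result of [T], namely Theorems 3.1 and 3.9 and Corollary 3.10 of its Part 2. The constant $\pi$ in (e) is suppressed there. As in [T, Part 2, Theorem 1.5(iii)], the holomorphic tangent space is the span of the $D_n$. We also obtain Corollaries 3.3, 3.7 and 3.12. Part 1 of [T], which rederives known formulas on compact surfaces as motivation, is not considered here.

Suppose a smooth family of curves is parametrized by some of its moments, with the others fixed. By the uniqueness in (a), its ordinary partial derivatives are the $D_\beta$. So nothing is lost by reading $\partial/\partial t_\beta$ as a vector field.

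## 2. Earlier proofs and what is new

For analytic curves, (b) and (c) are due to Mineev-Weinstein, Wiegmann, Zabrodin, Kostov and Krichever [MWZ, WZ, KKMWZ]. The form (1) was suggested by Takhtajan. I know three later routes to these formulas.

1. **Deformation theory [T].** Following Krichever, one solves a Riemann–Hilbert problem, continues the deformation to the Schottky double, and identifies it by Faber polynomials. Each kind of derivative then has its own contour computation.

2. **Bump deformations [Z1, MaWZ].** One attaches an infinitesimal bump at $z\in C$ and identifies its effect with the operator $\nabla(z)=\sum q_\alpha(z)\,\partial/\partial t_\alpha$. This argument is short but formal, since it assumes that the resulting series converge up to $C$. That can fail even for a circle. For $|z-2|=3$ we have $v_n=9\cdot2^n$, so $\nabla(z)F$ diverges at $z=-1\in C$.

3. **Poisson-kernel deformations [KMZ, §2], [Z2, §2].** This is the simplest proof I know for smooth curves. It has four steps:
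   - Uniqueness in (a) comes from the jump of a Cauchy integral and a vanishing argument for holomorphic differentials.
   - Existence in (a) comes from a contour integral of the normal derivative of the Green function.
   - The deformation by the Poisson kernel with pole $z$ is identified with $\nabla(z)$. This uses the moments as coordinates and a chain rule in infinitely many variables [Z2, Lemma 2.1].
   - Poisson's formula is applied to the variation of $F$, and then to the variation of $\nabla(z)F$.

**What is new** is the proof; the identities are not new. The four steps of route 3 are replaced by one lemma, which identifies the single-layer potential of $\partial/\partial t_\beta$ on both sides of $C$. It gives existence and uniqueness together. Part (b) then follows by Fubini's theorem, and part (c) by the maximum principle.

The proof uses no boundary values of Cauchy integrals, no Schottky double, no Faber polynomials, no Poisson or Hadamard formula, and no auxiliary family of deformations. It never sums a series of vector fields, so it needs neither moment coordinates nor the chain rule. The variables $t_0,t_n,\bar t_n$ are treated at once.

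**Borrowed ideas.** The kernel $\ell$ and its two expansions are in [Z1, §2]. So is the observation that the $t_n$-derivative of the area potential is $z^n$ inside, which is used there for first derivatives, assuming that the moments are coordinates. Recognizing $\ell-g$ as a harmonic extension is also the last step of routes 2 and 3. Our uniqueness argument is an integrated form of Krichever's, with a continuous potential in place of a Cauchy integral. A velocity of the form (9) occurs in [Z2, §2.2.3] for a different variation.

## 3. The main argument

Besides Green's formula, Weyl's lemma and elementary properties of harmonic functions, we use two textbook facts.

**(S)** If $\nu$ is a smooth density on $C$, then $\int_C\log|z-\zeta|\,d\nu(\zeta)$ is continuous on $\mathbb C$, and its distributional Laplacian is $2\pi\nu$ [F, Ch. 3].

**(D)** A smooth function on $C$ has a unique harmonic extension to $E$, including $\infty$. This extension is smooth up to $C$. It depends smoothly on any parameters on which the curve and the data depend smoothly.

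For (D), apply [GT, Theorems 6.14 and 6.19] after the inversion $z\mapsto1/z$. For the dependence on parameters, pull back to a fixed domain and use the smoothness of operator inversion between Hölder spaces. This dependence is needed only in §4.3.

### 3.1. The potential of a tangent vector

Let $\Omega_\varepsilon$ be a smooth family of domains with $\Omega_0=\Omega$ and velocity $\nu$. In normal coordinates near $C$ one sees that the measures

$$
\sigma_\varepsilon=\frac{\chi_{\Omega_\varepsilon}-\chi_\Omega}{\pi\varepsilon}\,d^2z
$$

have bounded total variation, have supports shrinking to $C$, and converge weakly to $\nu$. By Stokes' theorem, $t_n=\frac1\pi\int_{\Omega\setminus B}q_n\,d^2z$ for a small disk $B$ centered at $0$. Hence

$$
D_\nu t_\alpha=\int_Cq_\alpha\,d\nu,\qquad D_\nu v_\alpha=\int_Cp_\alpha\,d\nu .\tag{5}
$$

Define the potential of $\nu$ by

$$
U_\nu(z)=\int_C\ell(z,\zeta)\,d\nu(\zeta).
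$$

By (S), it is continuous on $\widehat{\mathbb C}\setminus\{0\}$ and harmonic there off $C$, and $\Delta U_\nu=-4\pi\nu$ in $\mathbb C\setminus\{0\}$.

The power series of the logarithm gives

$$
\ell(z,w)=\ell(w,z)=\log|z|^2-\log\Big|1-\frac zw\Big|^2=\sum_\alpha p_\alpha(z)q_\alpha(w)\qquad(0<|z|<|w|).\tag{6}
$$

Integrating against $\nu$ in either variable and using (5), we get

$$
U_\nu(z)=\sum_\alpha(D_\nu t_\alpha)\,p_\alpha(z)\qquad\text{for small } z\neq0,\tag{7}
$$

$$
U_\nu(z)=\sum_\alpha(D_\nu v_\alpha)\,q_\alpha(z)\qquad\text{for }|z|>R.\tag{8}
$$

Let $P_\beta$ be the harmonic extension of $p_\beta|_C$ to $E$. Let $u_\beta$ be the continuous function equal to $p_\beta$ on $\overline\Omega\setminus\{0\}$ and to $P_\beta$ on $E$.

**Lemma.** *There is exactly one tangent vector $\nu_\beta$ with $D_{\nu_\beta}t_\alpha=\delta_{\alpha\beta}$ for all $\alpha$. Its potential is $u_\beta$.*

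*Proof.* Suppose $\nu$ is such a vector. By (7), $U_\nu=p_\beta$ near $0$, and hence throughout the connected set $\Omega\setminus\{0\}$. By continuity $U_\nu=p_\beta$ on $C$, so $U_\nu=P_\beta$ in $E$. Thus $U_\nu=u_\beta$. Taking the Laplacian away from $0$ determines $\nu$:

$$
\nu=-\frac1{4\pi}\Delta u_\beta=\frac1{4\pi}\,\partial_N(p_\beta-P_\beta)\,ds .\tag{9}
$$

Here $N$ is the unit normal pointing out of $\Omega$, and the second equality is Green's formula.

Conversely, define $\nu$ by (9). It is smooth by (D). The function $f=U_\nu-u_\beta$ is harmonic on $\widehat{\mathbb C}\setminus\{0\}$. By (7), $f=\kappa\log|z|^2+o(1)$ at $0$ for some constant $\kappa$. So $f(1/z)$ is an entire harmonic function of at most logarithmic growth, and it is constant by Liouville's theorem. The expansion at $0$ then forces $\kappa=0$ and $f=0$. Now (7) gives $D_\nu t_\alpha=\delta_{\alpha\beta}$. ∎

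This proves (a) except for commutativity, which is proved in §4.3 and not used before then.

### 3.2. First derivatives: integrate the potential over the interior

Put $\Phi(z)=\frac1\pi\int_\Omega\ell(z,\zeta)\,d^2\zeta$, and define $\Phi_\varepsilon$ in the same way from $\Omega_\varepsilon$. Since $\ell$ is symmetric,

$$
\frac{F(\Omega_\varepsilon)-F(\Omega)}\varepsilon=\frac12\int(\Phi_\varepsilon+\Phi)\,d\sigma_\varepsilon .
$$

The logarithm is locally square integrable. So near $C$ the function $\Phi$ is continuous, and $\Phi_\varepsilon\to\Phi$ uniformly by the Cauchy–Schwarz inequality. Letting $\varepsilon\to0$ and applying Fubini's theorem gives

$$
D_\nu F=\int_C\Phi\,d\nu=\frac1\pi\int_\Omega U_\nu\,d^2z .
$$

For $\nu=\nu_\beta$ the last integrand is $p_\beta$, by the Lemma. Hence $D_\beta F=v_\beta$, which is (b).

### 3.3. Second derivatives: expand the potential at infinity

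By (b), $F_{\alpha\beta}=D_\beta v_\alpha$. So (8) with $\nu=\nu_\beta$ reads

$$
P_\beta(z)=\sum_\alpha F_{\alpha\beta}\,q_\alpha(z)\qquad(|z|>R).\tag{10}
$$

Fix $w$ with $|w|>R$. By (6), the series $\sum_\beta P_\beta(z)q_\beta(w)$ converges to $\ell(z,w)$ uniformly for $z\in C$. By the maximum principle it converges in $E$ to the harmonic function with these boundary values, which is $\ell(z,w)-g(z,w)$. Substituting (10) gives (1).

For absolute convergence, note that $|P_\beta|\le\max_C|p_\beta|$ in $E$. Taking Fourier coefficients of (10) on circles of radius $r\downarrow R$ gives

$$
|F_{\alpha\beta}\,q_\alpha(z)|\le(R/|z|)^{|\alpha|}\max_C|p_\beta| .
$$

Since $\max_C|p_\beta|=R^{|\beta|}$ for $\beta\ne0$, the terms of (1) are $O\big((R/|z|)^{|\alpha|}(R/|w|)^{|\beta|}\big)$. This proves (c).

## 4. The remaining statements

### 4.1. The conformal map

Put

$$
a(z)=\log\frac{G(z)}{bz},\qquad
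A(z,w)=\log\frac{G(z)-G(w)}{b(z-w)},\qquad
B(z,w)=-\log\Big(1-\frac1{G(z)\overline{G(w)}}\Big).
$$

Since $G$ is univalent and $|G|>1$, the arguments of the logarithms have no zeros or poles for $z,w\in E$. We take the branches that vanish when a variable is $\infty$. Then $a$ and $A$ are holomorphic, and $B$ is holomorphic in $(z,\bar w)$. By the definitions of $\ell$ and $g$,

$$
\ell-g=-2\log b+2\operatorname{Re}\big[A(z,w)+B(z,w)-a(z)-a(w)\big].
$$

Comparing coefficients with (1) gives

$$
F_{00}=-2\log b,\qquad a(z)=-\sum_nF_{n0}\frac{z^{-n}}n,
$$

$$
A=\sum_{m,n}F_{mn}\frac{z^{-m}w^{-n}}{mn},\qquad
B=\sum_{m,n}F_{m,-n}\frac{z^{-m}\bar w^{-n}}{mn}.
$$

The order of the indices does not matter, because (5) and the Lemma give the symmetric expression

$$
F_{\alpha\beta}=\int_Cp_\alpha\,d\nu_\beta=\int_C\int_C\ell\;d\nu_\alpha\,d\nu_\beta .\tag{11}
$$

We have obtained Corollaries 3.7 and 3.12 of [T]. Applying $\partial_z\partial_w$ to $A$ and $\partial_z\partial_{\bar w}$ to $B$ gives the second equalities in (3) and (4). The two kernels appearing there are $\partial_z\partial_w(\ell-g)$ and $\partial_z\partial_{\bar w}(\ell-g)$.

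### 4.2. Correlation functions

This step is the standard Gaussian computation, as in [T]. The free boson has weight $\exp(-\frac1{8\pi}\int|\nabla\varphi|^2)$, so its covariance is $4\pi(-\Delta)^{-1}$. On the sphere, modulo constants, the normalized Gaussian integral is therefore defined by

$$
\big\langle e^{\int\varphi f}\big\rangle_0=e^{\frac12c(f,f)},\qquad c(z,w)=-\log|z-w|^2 .
$$

Here $f$ is a test function of integral zero, and $c(\cdot,\cdot)$ also denotes the bilinear form with kernel $c$. For the Dirichlet theory in $E$, the kernel $c$ is replaced by $g$.

The theory attached to $C$ has the additional weight $e^{\int\varphi\lambda}$, where $\lambda=\chi_\Omega/\pi-t_0\delta_0$. The source $\lambda$ is first mollified, and the mollification is removed at the end. The normalized partition function is $e^{\frac12c(\lambda,\lambda)}$, and the regularization in [T] deletes the self-energy of the point charge. Since

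$$
c(z,w)-c(z,0)-c(0,w)=\ell(z,w),\tag{12}
$$

what remains is $e^F$, as claimed in §1.

Reduced correlation functions are cumulants. Those of $\varphi$ have the generating functional

$$
\log\frac{\langle e^{\int\varphi(\lambda+f)}\rangle_0}{\langle e^{\int\varphi\lambda}\rangle_0}=c(\lambda,f)+\tfrac12c(f,f),
$$

and those of the currents are obtained by differentiating the kernels. This functional is quadratic in $f$, as is its Dirichlet counterpart $\frac12g(f,f)$. So all cumulants of order at least three vanish.

By (12), the linear term has kernel $\Phi-v_0$. By (6), $\Phi=\sum v_\alpha q_\alpha$ for $|z|>R$. Thus

$$
\langle\langle\jmath(z)\rangle\rangle=\partial_z\Phi=-\sum_nv_nz^{-n-1},
$$

and (b) gives (2).

By (12) again, $c$ and $\ell$ have the same mixed derivatives in $z$ and $w$. So the left sides of (3) and (4) are $\partial_z\partial_w(\ell-g)$ and $\partial_z\partial_{\bar w}(\ell-g)$. Together with §4.1, this proves (d).

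### 4.3. Commutativity and the Kähler property

Write the curves near $C$ as normal graphs of functions $\rho\in C^\infty(C)$. In this chart $D_\alpha$ is a map $\rho\mapsto X_\alpha(\rho)\in C^\infty(C,\mathbb C)$, which is smooth by (9) and (D). So $[D_\alpha,D_\beta]$ is differentiation along a tangent vector $\eta$, given in the chart by $D_\alpha X_\beta-D_\beta X_\alpha$.

Each $D_\beta t_\gamma$ is constant, so $D_\eta t_\gamma=0$ for all $\gamma$. The uniqueness in the Lemma, applied to $\nu_0+\eta$, gives $\eta=0$. This completes (a).

The fields $D_{\pm n}$ preserve the area, and (4) says that $\pi h^{m\bar n}=F_{m,-n}$. Since the fields commute,

$$
\pi D_kh^{m\bar n}=D_kD_mv_{-n}=D_mD_kv_{-n}=\pi D_mh^{k\bar n}.
$$

These equations and their conjugates say that the form $\frac i2\sum h^{m\bar n}dt_m\wedge d\bar t_n$ is closed.

For positivity, let $\nu=\sum c_n\nu_n$ be a nonzero finite sum. By (9), $\nu_{-n}=\bar\nu_n$. So (11) and Green's formula on $\Omega$ and on $E$ give

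$$
\pi\sum_{m,n}h^{m\bar n}c_m\bar c_n=\int_CU_\nu\,d\bar\nu=\frac1{4\pi}\int_{\mathbb C}|\nabla U_\nu|^2\,d^2z .
$$

This is positive because $U_\nu=\sum c_nz^n$ in $\Omega$. This proves (e) and completes the proof of the Theorem. ∎

## 5. Two checks

Neither is used above.

**The circle $|z|=r$.** Here $P_0=\log r^2$ and $P_n=r^{2n}\bar z^{-n}$. Formula (10) gives $F_{00}=\log r^2$ and $F_{n,-n}=nr^{2n}$, and $F_{\alpha\beta}=0$ when $\alpha+\beta\ne0$. This agrees with §4.1 for $G=z/r$.

**Krichever's formulas.** Let $Q_n$ be the Faber polynomial defined by $Q_n(G(z))=z^n+O(1/z)$. Since $G=1/\overline G$ on $C$,

$$
p_n-P_n=Q_n(G)-Q_n(1/\overline G),\qquad p_0-P_0=\log|G|^2 .
$$

Along $C$ we have $\partial_Nf\,ds=-i\,df$ for holomorphic $f$, and $\partial_Nf\,ds=i\,df$ for antiholomorphic $f$. So (9) becomes

$$
2\pi i\,\nu_n=d(Q_n\circ G),\qquad 2\pi i\,\nu_0=d\log G .
$$

These are the formulas of [T, Part 2, Theorem 1.5(ii)], from which the original proof starts.

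## References

[F] G. B. Folland, *Introduction to Partial Differential Equations*, 2nd ed., Princeton University Press, 1995.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[KKMWZ] I. K. Kostov, I. Krichever, M. Mineev-Weinstein, P. B. Wiegmann, A. Zabrodin, *τ-function for analytic curves*, arXiv:hep-th/0005259.

[KMZ] I. Krichever, A. Marshakov, A. Zabrodin, *Integrable structure of the Dirichlet boundary problem in multiply-connected domains*, Comm. Math. Phys. 259 (2005), 1–44; arXiv:hep-th/0309010.

[MaWZ] A. Marshakov, P. Wiegmann, A. Zabrodin, *Integrable structure of the Dirichlet boundary problem in two dimensions*, Comm. Math. Phys. 227 (2002), 131–153; arXiv:hep-th/0109048.

[MWZ] M. Mineev-Weinstein, P. B. Wiegmann, A. Zabrodin, *Integrable structure of interface dynamics*, Phys. Rev. Lett. 84 (2000), 5106–5109.

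[T] L. A. Takhtajan, *Free bosons and tau-functions for compact Riemann surfaces and closed smooth Jordan curves I. Current correlation functions*, Lett. Math. Phys. 56 (2001), 181–228; arXiv:math/0102164. Numbering follows the arXiv version.

[WZ] P. B. Wiegmann, A. Zabrodin, *Conformal maps and integrable hierarchies*, Comm. Math. Phys. 213 (2000), 523–538; arXiv:hep-th/9909147.

[Z1] A. Zabrodin, *Dispersionless limit of Hirota equations in some problems of complex analysis*, arXiv:math/0104169.

[Z2] A. Zabrodin, *Symmetric solutions of the dispersionless Toda hierarchy and associated conformal dynamics*, arXiv:1306.5168.
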